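\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Torsion and a contraction along the flow]{Non-commutative Reidemeister torsion and a contraction along the gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a circle-valued Morse function on a closed manifold, Kitayama showed that Reidemeister torsion over a Novikov-type skew field is the product of a non-commutative zeta function and the torsion of the Novikov complex.
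We give a short proof in which the flow is never perturbed.
The mapping cone comparing the simplicial and Novikov complexes has a chain contraction which follows the flow.
This contraction expresses the logarithmic derivative of the torsion of the cone as a trace, to which only closed orbits contribute.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a closed connected oriented Riemannian manifold of dimension $d$ with $\chi(X)=0$, and $f\colon X\to S^1=\R/\Z$ is a Morse function.
We assume that the stable and unstable manifolds of its critical points are transverse, and that every closed orbit of $-\nabla f$, multiply covered or not, is nondegenerate.

Hutchings and Lee \cite{HL1}, \cite{HL2} proved that abelian Reidemeister torsion is the product of the torsion of the Novikov complex and a zeta function counting closed orbits.
Their first proof uses intersection theory on compactified spaces of flow lines.
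The second builds a CW-complex from such spaces and from a cellular approximation of the return map.
Hutchings \cite{Hu} gave a third proof by analyzing bifurcations.

Non-commutative counts of closed orbits go back to Geoghegan and Nicas \cite{GN}.
Pajitnov \cite{P2} related such a count to the torsion of a chain equivalence between the Novikov and simplicial complexes, for a $C^0$-dense class of gradients adapted to a handle decomposition of a level set.
Sch\"utz \cite{S1}, \cite{S2} extended this to closed $1$-forms and then, by a continuity argument, to all transverse gradients.

Kitayama \cite{K} obtained a product formula over skew fields, which applies to higher-order Reidemeister torsion.
Let $G$ be a poly-torsion-free-abelian group, and let $\rho\colon\pi_1X\to G$ and $\alpha\colon G\to\pi_1S^1$ be homomorphisms with $\alpha\circ\rho=f_*$.
They determine a skew field $\F=\K_\theta((t^l))$ of twisted Laurent series.
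We write $\tau_\rho(X)$ and $\tau_\rho^{Nov}(f)$ for the torsions of $X$ and of the Novikov complex over $\F$, and $\zeta_f$ for the non-commutative zeta function.

\begin{thm}[\cite{K}; Theorem \ref{thm_main} below]
If $H_*^\rho(X;\F)=0$, then
\[ \tau_\rho(X)=\rho_*(\zeta_f)\,\tau_\rho^{Nov}(f)\in\overline{\F}^\times_{ab}/\pm\rho(\pi_1X). \]
\end{thm}

Kitayama's proof follows \cite{HL2}, and he notes that the theorem can also be deduced from \cite{P2}.
On either route one replaces the flow by a cellular one, and must then show that the Novikov differential and the count of closed orbits both survive to any given order.

The aim of this paper is to prove the theorem without that replacement.
The ratio $\tau_\rho(X)/\tau_\rho^{Nov}(f)$ is the torsion of a mapping cone $(E,D)$.
Its logarithmic derivative is the graded trace of $-\dot D\kappa$, where $\dot D$ is the derivative of $D$ and $\kappa$ is \emph{any} chain contraction.
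The method of acyclic carriers gives a contraction which moves each generator only along the flow, up to a small error.
A diagonal entry of $\dot D\kappa$ can then be nonzero only near a closed orbit, and there Hopf's trace formula applies.
We need no gluing theorem, no cell structure on unstable manifolds and no expansion of Dieudonn\'e determinants.
We also assume no theorem about Novikov complexes.

Several ingredients are borrowed.
The chain map defining the cone is that of \cite{HL1} and \cite{S1}.
Treating the leading coefficient and the logarithmic derivative separately is the plan of \cite{HL1}.
Our non-commutative logarithmic derivative is a form of Pajitnov's logarithm \cite{P2}, and its expression as a trace is modeled on the one-parameter and Dennis traces in \cite{GN} and \cite{S2}.
Lemma \ref{lem_const} is a version of a result of \cite{P1}, and Lemma \ref{lem_trace} is a version of the formula of \cite{P2} and \cite{S2}.
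The new step, as far as we know, is to obtain that formula directly from the contraction of Section \ref{sec_cone}.

Section \ref{sec_pre} collects the classical facts we use.
In Section \ref{sec_main} we recall the zeta function and the skew field and state the theorem.
Section \ref{sec_proof} contains the proof.

\section{Preliminaries}\label{sec_pre}

\subsection{Reidemeister torsion}

Modules are right modules, and matrices act on columns.
Let $C_*$ be a finite based acyclic complex over a skew field $\F$.
Choose a basis $b_i$ of the boundaries in each $C_i$, and let $A_i$ be the matrix whose columns are $b_i$ followed by a lift of $b_{i-1}$.
The \emph{torsion} of $C_*$ is
\begin{equation}\label{eq_tor}
\tau(C_*)=\prod_i(\det A_i)^{(-1)^{i+1}}\in\F^\times_{ab}=\F^\times/[\F^\times,\F^\times],
\end{equation}
where $\det$ is the Dieudonn\'e determinant.
For a complex with based homology, one inserts cycles representing the homology basis among the columns.
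Torsion is multiplicative up to sign in based short exact sequences, the torsion of the homology sequence being an extra factor \cite[\S3]{M}.

Put $\pi=\pi_1X$.
It acts on the universal covering $\tX$ from the right, the lift of a loop $\gamma$ at the base point $x_0$ ending at $x_0\gamma$.
If $\rho\colon\Z[\pi]\to\F$ is a ring homomorphism and $H_*^\rho(X;\F)=H_*(C_*(\tX)\otimes\F)$ vanishes, we set
\[ \tau_\rho(X)=\tau(C_*(\tX)\otimes\F)\in\F^\times_{ab}/\pm\rho(\pi), \]
using lifts of the simplices of a smooth triangulation as a basis.
This class does not depend on the triangulation.
It is invariant under simple homotopy equivalence, as is its analogue for pairs with based homology \cite{M}.

\subsection{The Novikov complex}

Let $t$ be the downward generator of $\pi_1S^1$, and write $f_*(\gamma)=t^{\deg\gamma}$.
A lift $\tf\colon\tX\to\R$ of $f$ satisfies $\tf(x\gamma)=\tf(x)-\deg\gamma$.
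The \emph{Novikov ring} $\Lambda$ consists of the sums $\sum a_\gamma\gamma$, $a_\gamma\in\Z$, with finitely many terms below any given degree.
Let $\Lambda_n$ be the set of sums whose terms all have degree $\geq n$.

For a critical point $p$ of $\tf$, let $\A(p)$ and $\mathcal D(p)$ be its stable and unstable manifolds for $-\nabla\tf$.
We orient the $\mathcal D(p)$ equivariantly, which coorients the $\A(p)$.
The \emph{Novikov complex} $C_*^{Nov}$ is free over $\Lambda$ on lifts of the critical points of $f$, graded by index, with $\partial p=\sum_q n(p,q)\,q$.
Here the signed number of flow lines $n(p,q)$ is the intersection number with $\A(q)$ of a small sphere around $p$ in $\mathcal D(p)$.

For $x,y\in\tX$ we write $x\succeq y$ if a downward flow line, possibly broken at critical points and possibly constant, leads from $x$ to $y$.
This relation is transitive and $\pi$-invariant, and it has two standard properties.

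\begin{itemize}
\item[(F1)] If $p\succeq q$ are distinct critical points, then $p$ has greater index than $q$.
\item[(F2)] If $x_k\succeq y_k$, $x_k\to x$ and $\tf(y_k)$ is bounded below, then a subsequence of $y_k$ converges to a point $y\preceq x$.
\end{itemize}

Property (F1) follows from transversality.
For (F2), parametrize the broken lines by $-\tf$.
Outside the $\varepsilon$-balls around the critical points we have $|\nabla\tf|\geq c_\varepsilon>0$, so for small $\varepsilon$ moving a distance $3\varepsilon$ lowers $\tf$ by at least $c_\varepsilon\varepsilon$.
The lines are therefore equicontinuous.
A limit given by the Arzel\`a--Ascoli theorem follows the flow away from critical points, so it is a broken line.

A \emph{slab} is a set $Y=\tf^{-1}[a,b]$ with $a<b$ regular values.
For a subset of $Y$, the symbol $\partial_-$ denotes its intersection with $\tf^{-1}(a)$.
We call $O\subset Y$ \emph{saturated} if it is open in $Y$ and contains every $y\in Y$ such that $x\succeq y$ for some $x\in O$.
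Let $M_*(O)$ be the free abelian group on the critical points in $O$, with the operator $\partial$ above, omitting points below $Y$.
Let $O^i$ be the set of $x\in O$ for which no critical point $q\in Y$ of index $>i$ satisfies $x\succeq q$.

The next lemma is the usual computation of homology from the stratification by stable manifolds (compare \cite[\S1]{AB}).

\begin{lem}\label{lem_morse}
Let $O$ be saturated.
The map $c\mapsto\sum_{q\in O}(c\cdot\A(q))\,q$ identifies $H_i(O^i,O^{i-1})$ with $M_i(O)$, and the connecting homomorphisms with $\partial$.
Applied to relative cycles of $(O^i,\partial_-)$, it induces an isomorphism
\[ H_i(O,\partial_-)\cong H_i(M_*(O)), \]
which is natural for inclusions of saturated sets.
\end{lem}

\begin{proof}
By (F2) the sets $O^i$ are open.
By (F1) and (F2), $O^i\setminus O^{i-1}$ is the locally finite disjoint union of the manifolds $O\cap\A(q)$, where $q\in O$ has index $i$.
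Each of them is closed in $O^i$, cooriented and of codimension $i$.
Each has the homology of a point, because the flow carries any compact subset of it into a small ball around $q$.
By the Thom isomorphism, $H_*(O^i,O^{i-1})$ is $M_i(O)$, concentrated in degree $i$.
The generator $p$ is represented by a small disc in $\mathcal D(p)$, so the connecting homomorphism is $\partial$ by the definition of $n(p,q)$.
Finally, the flow deformation retracts $O^{-1}$ onto $\partial_-$.
Thus the $O^i$ form a cellular filtration, and the last assertion is the comparison of singular and cellular homology \cite[V.1]{D}.
\end{proof}

\subsection{Hopf's trace formula}

Let $B$ be a small closed ball in a Riemannian manifold $V$, and let $r\colon B\to V$ be a map without fixed points on $\partial B$.
Take a triangulation $K$ of $V$ of mesh $<\varepsilon$, and let $K_B$ consist of the simplices contained in $B$.
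An \emph{$\varepsilon$-approximation} of $r$ is an augmentation-preserving chain map $\varphi\colon C_*(K_B)\to C_*(K)$ such that each $\varphi\sigma$ lies within $\varepsilon$ of $r(\sigma)$.
We write $\langle c,\sigma\rangle$ for the coefficient of $\sigma$ in a chain $c$.

\begin{lem}\label{lem_hopf}
For $\varepsilon$ small enough and any $\varepsilon$-approximation $\varphi$, the fixed point index of $r$ equals $\sum_{\sigma\in K_B}(-1)^{\dim\sigma}\langle\varphi\sigma,\sigma\rangle$.
\end{lem}

\begin{proof}
When $\varphi$ is a subdivision followed by a simplicial approximation of $r$, this is the classical local form of Hopf's trace formula; see \cite{O}, \cite{SS}.
Small cycles bound small chains, so by induction on dimension any other $\varphi$ differs from this one by $\partial h+h\partial$, with $h\sigma$ uniformly close to $r(\sigma)$ as $\varepsilon\to0$.
In the alternating sum for $\partial h+h\partial$, all terms cancel except the products $\langle h\sigma,\sigma'\rangle\langle\partial\sigma',\sigma\rangle$ with $\sigma\in K_B$ and $\sigma'\notin K_B$.
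These vanish, since $r$ moves points near $\partial B$ by a distance bounded away from zero.
\end{proof}

\section{The main theorem}\label{sec_main}

The definitions in this section are those of \cite{K}.

\subsection{Non-commutative zeta functions}\label{sec_zeta}

Suppose that $x\succeq x\gamma$ with $\gamma\neq1$.
The line from $x$ to $x\gamma$ contains no critical point $p$, since $p\succeq x\gamma\succeq p\gamma$ would contradict (F1).
It therefore covers a closed orbit.
By (F2) and nondegeneracy, it follows that there are finitely many closed orbits of each degree.

For a prime closed orbit $o$, choose $\gamma_o\in\pi$ in its free homotopy class.
Let $R_o$ be its linearized return map, and let $i_+(o)$ and $i_-(o)$ count the eigenvalues of $R_o$ in $(1,\infty)$ and in $(-\infty,-1)$.
The fixed point index of the $k$th return map is
\begin{equation}\label{eq_sign}
\epsilon(o^k)=\operatorname{sign}\det(1-R_o^k)=(-1)^{i_+(o)+(k+1)i_-(o)}.
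\end{equation}

\begin{defn}
The \emph{zeta function} $\zeta_f$ is the class of the convergent product
\begin{equation}\label{eq_zeta}
\prod_{o\text{ prime}}\bigl(1-(-1)^{i_-(o)}\gamma_o\bigr)^{(-1)^{i_+(o)+i_-(o)+1}},
\end{equation}
taken in any order.
Here we abelianize $\Lambda^\times$, and identify two classes if for every $n$ they have representatives which agree in degrees $\leq n$.
\end{defn}

\subsection{Novikov-type skew fields}

A group is \emph{poly-torsion-free-abelian} if it has a finite subnormal series with torsion-free abelian quotients.
Let $G$, $\rho$ and $\alpha$ be as in the introduction.
Then $\Q[\ker\alpha]$ is an Ore domain, and $\K$ denotes its skew field of fractions.
Let $t^l$, $l\geq0$, generate $\im\alpha$.
Choose $\mu\in\alpha^{-1}(t^l)$ and put $\theta(a)=\mu a\mu^{-1}$.
The skew field $\F=\K_\theta((t^l))$ consists of the Laurent series in $t^l$ over $\K$, with $t^la=\theta(a)t^l$; for $l=0$ it is $\K$.
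Identifying $\mu$ with $t^l$ extends $\rho$ to a degree-preserving homomorphism $\Lambda\to\F$.

The group $\overline\F^\times_{ab}$ is obtained from $\F^\times_{ab}$ by the same identification as above.
In other words, it is the quotient of $\F^\times$ by the $t$-adic closure of $[\F^\times,\F^\times]$.
We write $z\in\F^\times$ for the image of \eqref{eq_zeta} under $\rho$, so that $\rho_*(\zeta_f)$ is the class of $z$.
The \emph{Novikov torsion} $\tau_\rho^{Nov}(f)$ is $\tau(C_*^{Nov}\otimes_\Lambda\F)$ modulo $\pm\rho(\pi)$.

\begin{thm}[Main theorem]\label{thm_main}
If $H_*^\rho(X;\F)=0$, then $C_*^{Nov}\otimes_\Lambda\F$ is acyclic and
\[ \tau_\rho(X)=\rho_*(\zeta_f)\,\tau_\rho^{Nov}(f)\in\overline{\F}^\times_{ab}/\pm\rho(\pi). \]
\end{thm}

\begin{rem}
The proof does not use the orientation of $X$, and it uses the hypothesis on $G$ only to have the skew field $\K$.
It therefore also covers the variant mentioned in \cite{K}, where $\Q[\ker\alpha]$ is only assumed to be an Ore domain.
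\end{rem}

\section{Proof}\label{sec_proof}

We first express the logarithmic derivative of torsion as a trace.
We then construct the cone and its contraction, and finally compute the trace.

If $t^m$ generates $\im f_*$, then $\rho(\Lambda)$ lies in the subfield of series in $t^m$, and it suffices to prove the theorem there.
So we may assume $\im f_*=\im\alpha$.
If $l>0$, lifting $f$ to the $l$-fold covering of $S^1$ reduces us to $l=1$.
We assume $l=1$ from now on; the case $l=0$ is treated after Lemma \ref{lem_const}.
We also assume that $0$ is a regular value, and put
\[ \pi'=\ker f_*,\qquad\widetilde\Sigma=\tf^{-1}(0),\qquad\Sigma=f^{-1}(0)=\widetilde\Sigma/\pi',\qquad P=\K_\theta[[t]]. \]

\subsection{The logarithmic derivative}

Let $x\mapsto\dot x$ be the derivation of $\F$, or of $\Lambda$, which multiplies terms of degree $n$ by $n$.
We apply it to matrices entrywise.
Let $T_n$ be the quotient of $\K t^n$ by the additive subgroup generated by the elements $ab-ba$, where $a$ and $b$ are monomials whose degrees add up to $n$.
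This is a $\Q$-vector space.
The image $\{x\}$ of $x\in\F$ in $T=\prod_nT_n$ satisfies $\{xy\}=\{yx\}$.
For an invertible matrix $A$, and for a degree zero endomorphism $\Phi$ of a based graded vector space, put
\[ \dlog A=\{\tr\dot AA^{-1}\},\qquad\str\Phi=\sum_i(-1)^i\{\tr\Phi_i\}. \]
The Leibniz rule gives $\dlog AB=\dlog A+\dlog B$.
In particular $\dlog$ is defined on $\F^\times_{ab}$.
Moreover $\dlog A=\dlog\det A$, since this holds for elementary and for diagonal matrices.

\begin{lem}\label{lem_dlog}
Let $(C_*,D)$ be a finite based complex over $\F$, and let $\kappa$ be a contraction, that is, $D\kappa+\kappa D=1$.
Then $\dlog\tau(C_*)=-\str(\dot D\kappa)$.
\end{lem}

\begin{proof}
Let $A=\bigoplus A_i$ be as in \eqref{eq_tor}, and let $Q=\dot AA^{-1}$.
The entries of $A^{-1}DA$ are $0$ and $1$, so differentiating gives $\dot D=QD-DQ$.
Since $\str(DQ\kappa)=-\str(Q\kappa D)$, we get
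\[ \str(\dot D\kappa)=\str(QD\kappa+Q\kappa D)=\str Q=-\dlog\tau(C_*).\qedhere \]
\end{proof}

\begin{lem}\label{lem_inj}
If $u\in1+tP$ and $\dlog u$ vanishes in positive degrees, then $u$ is trivial in $\overline\F^\times_{ab}$.
\end{lem}

\begin{proof}
Suppose $u\equiv1+c$ modulo $t^{n+1}$, with $c\in\K t^n$ and $n\geq1$.
The degree $n$ part of $\dlog u$ is $n\{c\}$.
Hence $c=\sum_k(a_kb_k-b_ka_k)$ for nonzero monomials with $\deg a_kb_k=n$.
Since $1+b_ka_k=a_k^{-1}(1+a_kb_k)a_k$, the element
\[ u\prod_k(1+b_ka_k)(1+a_kb_k)^{-1} \]
has the same class as $u$ in $\F^\times_{ab}$, and it is $1$ modulo $t^{n+1}$.
By induction this class has representatives arbitrarily close to $1$.
\end{proof}

\subsection{A contraction along the flow}\label{sec_cone}

Fix regular values $-1=a_0<\dots<a_s=0$ with at most one critical value between consecutive ones.
Given $\eta>0$, choose a smooth triangulation of $X$ of mesh $<\eta/2$ which contains the corresponding levels as subcomplexes and whose open simplices are transverse to all stable manifolds.
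As the stable manifolds are transverse to the levels, it suffices to subdivide and apply a generic small diffeomorphism preserving the levels.
From now on slabs are bounded by lifts of these levels.

For an $i$-simplex $\sigma$ of $\tX$, put
\[ \psi\sigma=\sum_{q\text{ of index }i}(\sigma\cdot\A(q))\,q. \]
In any slab $Y$ containing $\sigma$, transversality gives $\sigma\subset Y^i$ and $\partial\sigma\subset Y^{i-1}$.
The part of $\psi\sigma$ in $Y$ is the class of $\sigma$ in $H_i(Y^i,Y^{i-1})$.
So by Lemma \ref{lem_morse}, $\psi$ is a chain map $C_*(\tX)\otimes\Lambda\to C_*^{Nov}$.
Its cone is
\[ E_i=(C_i(\tX)\otimes\Lambda)\oplus C^{Nov}_{i+1},\qquad D(c,m)=(\partial c,\ \psi c-\partial m). \]
Similarly, let $E(Y)$ be the cone of $\psi\colon C_*(Y,\partial_-)\to M_*(Y)$.

We call the simplices and critical points of $\tX$ \emph{generators}.
A chain \emph{lies in} a set if all generators occurring in it are contained in that set.
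As a basis of $E$ we take one generator from each $\pi$-orbit, with interior in $\tf^{-1}(-1,0]$.
Its $\Lambda_0$-span is a subcomplex $E^+$, and
\begin{equation}\label{eq_trunc}
E^+/E^+\Lambda_n=E(\tf^{-1}[-n,0]).
\end{equation}

For $A\subset\tX$, let $\dn A=\{y\mid x\succeq y\text{ for some }x\in A\}$, and let $J(A)=J_\eta(A)$ be the open $\eta$-neighborhood of $\dn A$.
Thus the iterate $J^N(A)$ is reached from $A$ by following the flow with $N$ jumps of size $<\eta$.
Note that $J(A\gamma)=J(A)\gamma$ and $J(\dn A)=J(A)$, and that $De$ lies in $\dn e$ for every generator $e$.

\begin{lem}\label{lem_fill}
Every cycle of $E(Y)$ lying in $A\subset Y$ bounds a chain lying in $J^3(A)$.
\end{lem}

\begin{proof}
Let $O$ be the set of $x\in Y$ such that every point of $Y\cap\dn x$ is at distance $<\eta/2$ from $\dn A$.
It is open by (F2), and hence saturated.
Let $L$ be the union of the closed simplices of $Y$ which meet $O$.
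Then $A\subset O\subset L\subset J(A)$.
Repeating the construction, we obtain saturated sets and subcomplexes
\[ A\subset O\subset L\subset O'\subset L'\subset O''\subset J^3(A). \]

Let $(c,m)$ be the cycle, so that $\partial c=0$ and $\psi c=\partial m$.
By Lemma \ref{lem_morse}, $c$ is null-homologous in $(O,\partial_-)$.
Hence $c=\partial c_1$ for a simplicial chain $c_1$ of $(L,\partial_-)$.
Now $m-\psi c_1$ is a cycle of $M_*(O')$.
It corresponds to a class in $H_*(O',\partial_-)$, whose image in $H_*(L',\partial_-)$ is represented by a simplicial cycle $c_2$.
By naturality, $\psi c_2=m-\psi c_1+\partial m'$ for some $m'\in M_*(O'')$.
Then $D(c_1+c_2,m')=(c,m)$.
\end{proof}

\begin{lem}\label{lem_contr}
For every $n\geq1$, the complex $E^+$ has a contraction $\kappa$ such that, modulo $E^+\Lambda_n$, the chain $\kappa e$ lies in $J^{3d+6}(e)$ for every basis element $e$.
\end{lem}

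\begin{proof}
We first construct a contraction $\kappa_0$ of \eqref{eq_trunc}, which is free over $\Lambda_0/\Lambda_n$.
We proceed by induction on the degree $i=-1,\dots,d$ of the basis element $e$, arranging that $\kappa_0e$ lies in $J^{3i+6}(e)$.
By the inductive hypothesis, $e-\kappa_0De$ is a cycle lying in $J^{3i+3}(e)$.
Let $\kappa_0e$ be a chain with this boundary given by Lemma \ref{lem_fill}, and extend linearly.

The same chains define $\kappa_0$ on $E^+$.
The chain map $U=D\kappa_0+\kappa_0D$ is the identity modulo $\Lambda_n$, so the geometric series inverts it.
Take $\kappa=\kappa_0U^{-1}$.
\end{proof}

In particular $\psi$ is a chain equivalence.
Hence $C_*^{Nov}\otimes\F$ is acyclic, and multiplicativity gives
\begin{equation}\label{eq_ratio}
\tau(E\otimes\F)=\tau_\rho(X)/\tau_\rho^{Nov}(f)\in\F^\times_{ab}/\pm\rho(\pi).
\end{equation}

\subsection{Computation of the torsion}

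\begin{lem}\label{lem_const}
Modulo $\pm\rho(\pi)$, the torsion $\tau(E\otimes\F)$ is represented by an element of $1+tP$.
\end{lem}

\begin{proof}
The complex $E^+\otimes P$ is contractible over the local ring $P$, so its boundaries are free direct summands.
We may thus choose the matrices $A_i$ in \eqref{eq_tor} invertible over $P$.
Each is the product of its constant term and a matrix congruent to the identity modulo $t$.
By Gaussian elimination, the determinant of the latter is represented in $1+tP$.
The constant terms compute the torsion of $E(\tf^{-1}[-1,0])\otimes_{\Z[\pi']}\K$.
By multiplicativity it remains to show that $\tau(E(Y)\otimes\K)\in\pm\rho(\pi')$ for each $Y=\tf^{-1}[a_{k-1},a_k]$.

The compact cobordism $Y/\pi'$ has at most one critical value.
So it is a collar of $\partial_-$ with disjoint handles attached, whose cores are the descending discs.
The differential of $M_*(Y)$ is zero, and $\psi_*$ sends the lifted cores to the corresponding critical points.
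Hence $\tau(E(Y)\otimes\K)$ is, up to sign, the torsion of $C_*(Y,\partial_-)\otimes\K$ with the cores as homology basis.
This is trivial modulo $\pm\rho(\pi')$, because the cobordism collapses onto the union of $\partial_-$ and the cores.
\end{proof}

If $l=0$, then $\F=\K$, there are no closed orbits, and $\tX$ is itself a slab.
We then choose levels separating all the critical values.
The cone is acyclic by Lemma \ref{lem_fill}, and the second paragraph of the last proof shows that its torsion is trivial.
This proves the theorem in that case, and we return to $l=1$.

\begin{lem}\label{lem_trace}
Let $n\geq1$.
If $\eta$ is small enough, then $\dlog\tau(E\otimes\F)$ and $\dlog z$ agree in degrees $1,\dots,n-1$.
\end{lem}

\begin{proof}
Take $\kappa$ from Lemma \ref{lem_contr} and put $\Phi=-\dot D\kappa$.
By Lemma \ref{lem_dlog}, the part of $\dlog\tau(E\otimes\F)$ in these degrees is
\begin{equation}\label{eq_trace}
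\sum_e\ \sum_{0<\deg\gamma<n}(-1)^{|e|}\langle\Phi e,e\gamma\rangle\,\{\rho(\gamma)\},
\end{equation}
where $e$ runs over the basis and $|e|$ is its degree in $E$.
Translating a basis element by $\pi'$ changes neither the operator $\Phi$ nor the contribution of that element to \eqref{eq_trace}.
We work in the quotient \eqref{eq_trunc} from now on.

Our choice of basis gives $\dot D$ a simple meaning.
If a simplex $\sigma$ has its interior in $\tf^{-1}(-j,-j+1]$, then the simplicial part of $\dot D\sigma$ is the part of $\partial\sigma$ in the level $-j$.
For a critical point $p$, the chain $\dot Dp$ has no simplicial part.
In particular, a simplex contributes to \eqref{eq_trace} only if it lies in $\widetilde\Sigma$.

\smallskip
\emph{Localization.}
For every generator $e$ the chain $\dot De$ lies in $\dn e$.
So if $e$ is a basis element, $\Phi e$ lies in $J^N(x)$ for every $x\in e$, where $N=3d+8$.
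Since $N$ does not depend on $\eta$, applying (F2) $N$ times gives the following.
\begin{itemize}
\item[($*$)] If $\eta_k\to0$, $x_k\to x$, $y_k\in J^N_{\eta_k}(x_k)$ and $\tf(y_k)\geq-n$, then a subsequence of $y_k$ converges to a point $y\preceq x$.
\end{itemize}
Consider nonzero terms $(e_k,\gamma_k)$ of \eqref{eq_trace} for a sequence $\eta_k\to0$, and points $x_k\in e_k$.
After translating by $\pi'$ and passing to a subsequence, $x_k$ converges to a point $x$.
Apply ($*$) to $y_k=x_k\gamma_k$.
As $\pi$ acts properly discontinuously, $\gamma_k$ equals a fixed $\gamma$ along a subsequence, and $x\succeq x\gamma$.
By Section \ref{sec_zeta}, $x$ lies over a closed orbit of degree $<n$.
In particular $x$ is not critical, so along this subsequence $e_k$ is eventually a simplex of $\widetilde\Sigma$.

Let $S\subset\widetilde\Sigma$ contain one lift of each of the finitely many points of $\Sigma$ on closed orbits of degree $<n$.
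Independently of $\eta$, choose closed balls $B_x\subset\widetilde\Sigma$ around the points $x\in S$ which embed disjointly in $\Sigma$ and are so small that all flow lines from them reach the level $-n$.
Choose the basis to include the simplices contained in these balls.
The preceding paragraph shows that, for small $\eta$, every nonzero term of \eqref{eq_trace} has $e\subset B_x$ and $x\succeq x\gamma$ for some $x\in S$.

\smallskip
\emph{The contribution of an orbit.}
Fix one of these finitely many pairs $(x,\gamma)$, and let $j=\deg\gamma$.
Define $r\colon B_x\to\widetilde\Sigma$ by $y\succeq r(y)\gamma$.
This is the return map of the closed orbit in question, and $x$ is its only fixed point.
For a simplex $\sigma\subset B_x$, let $h\sigma$ be the part of $\kappa\sigma$ formed by the simplices whose interiors lie above the level $-j$.

By the choice of $B_x$ we have $\psi\sigma=0$ in \eqref{eq_trunc}, so $\sigma=D\kappa\sigma+\kappa\partial\sigma$.
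Comparing simplices above the level $-j$, we see that $\sigma-\partial h\sigma-h\partial\sigma$ lies in that level.
It is therefore the part of $-\partial h\sigma$ in that level, which by the description of $\dot D$ is the part of $\Phi\sigma$ in that level.
Hence
\[ \varphi\sigma=(\sigma-\partial h\sigma-h\partial\sigma)\gamma^{-1} \]
is a chain of $\widetilde\Sigma$, and $\langle\varphi\sigma,\sigma\rangle=\langle\Phi\sigma,\sigma\gamma\rangle$.
The formula shows that $\varphi$ is an augmentation-preserving chain map.
By ($*$), for any $\varepsilon>0$ it is an $\varepsilon$-approximation of $r$ once $\eta$ is small.
By Lemma \ref{lem_hopf}, the pair $(x,\gamma)$ contributes $\{\rho(\gamma)\}$ times the fixed point index of $r$.

A prime orbit $o$ meets $\Sigma$ in $\deg\gamma_o$ points, and each of them gives one pair for every iterate $o^k$ of degree $<n$.
So \eqref{eq_trace} is the part of degree $<n$ of
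\[ \sum_{o\text{ prime}}\ \sum_{k\geq1}(\deg\gamma_o)\,\epsilon(o^k)\,\{\rho(\gamma_o)^k\}. \]
For a monomial $g$ of positive degree we have $\dlog(1-g)=-(\deg g)\sum_{k\geq1}\{g^k\}$.
By \eqref{eq_sign} and \eqref{eq_zeta}, the displayed sum is therefore $\dlog z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By \eqref{eq_ratio} and Lemma \ref{lem_const}, we can fix $u\in1+tP$ representing $\tau_\rho(X)/\tau_\rho^{Nov}(f)$.
For each of our triangulations, $\tau(E\otimes\F)$ is then the class of $\pm\rho(\gamma)u$ for some $\gamma\in\pi$.
Since $\dlog(\pm\rho(\gamma))$ is concentrated in degree $0$, Lemma \ref{lem_trace} shows that $\dlog u$ and $\dlog z$ agree in all positive degrees.
By Lemma \ref{lem_inj}, $uz^{-1}$ is trivial in $\overline\F^\times_{ab}$.
\end{proof}

\end{document}
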